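\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bP}{\mathbf P}
\newcommand{\bD}{\mathbf D}
\newcommand{\C}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }

\title{A short proof of the Jacobian ring theorem for toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Mavlyutov's description of the cohomology of quasi-smooth complete intersections in simplicial toric varieties from a single Koszul complex.
\end{abstract}

\maketitle

Let $X$ be a quasi-smooth intersection of ample hypersurfaces $f_1=\dots=f_s=0$ in a complete simplicial toric variety $\bP$. Mavlyutov [M, Theorem 3.6] expressed the Hodge components of the variable cohomology of $X$ through the Jacobian ring of $F=\sum y_jf_j$. His theorem extends the results of [Gr], [BC] on hypersurfaces and of [Te], [Ko] on complete intersections in projective space. His proof passes to a hypersurface in a projective bundle over $\bP$, compares the mixed Hodge structures of the two complements, and applies the hypersurface theorem [BC, Theorem 10.6]. Later work such as [HLYY], [PP] follows or quotes this argument.

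We prove the theorem directly, by computing the cohomology of the sheaf of forms on $\bP$ that restrict to zero on $X$. The proof needs no projective bundle, logarithmic forms, residues, mixed Hodge theory or Bott vanishing. The hypersurface case and the weak Lefschetz theorem are consequences of the computation, and the exceptional Hodge component is treated together with the others.

The tools are known. The closest earlier method is Flenner's use of Koszul resolutions of sheaves of forms, on weighted cones and on zero loci of sections [Fl1], [Fl2]; see Licht [Li] for the Jacobian ring of a weighted complete intersection. Our complex is familiar from the Hochschild homology of complete intersections (cf.\ [FK, Appendix]). For projective space it is dual to the complex with differential $dF\wedge$ studied by Adolphson and Sperber [AS]. The vanishing lemma and its proof are Musta\c t\u a's [Mu]. Our contribution is to apply these tools to the kernel of restriction on the Cox cone of $\bP$, where only sheaves of rank one are needed.

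Section 1 collects notation and standard facts. Section 2 obtains the Jacobian ring from a resolution on the cone. In Section 3 we descend to $X$ and prove the theorem.

\hd{1. Quasi-smooth intersections and their forms.}
Let $\bP$ be the toric variety of a complete simplicial fan $\Sigma$ of dimension $d\ge1$, with ray generators $e_1,\dots,e_n$. Write $D_i\in A_{d-1}(\bP)$ for the class of the invariant divisor attached to $e_i$, and put $D_I=\sum_{i\in I}D_i$ and $\kappa=D_1+\dots+D_n$. The ring $S=\C[x_1,\dots,x_n]$ is graded by $\deg x_i=D_i$. For a maximal cone $\sigma$, let $U_\sigma\subset\C^n$ be the set where $x_i\ne0$ for all $e_i\notin\sigma$. Then $\bP$ is the geometric quotient of $U=\bigcup U_\sigma$ by $\bD=\operatorname{Hom}(A_{d-1}(\bP),\C^*)$ [BC, \S1].

For an equivariant coherent sheaf $\mathcal G$ on $U$, let $\mathcal G^{\bD}$ be the invariant part of its direct image on $\bP$. This functor is exact, because $U\to\bP$ is affine and $\bD$ is diagonalizable. It sends the free $\cO_U$-module on a generator of degree $\gamma$ to $\cO_{\bP}(-\gamma)$.

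We call a class {\it ample} if some positive multiple is the class of an ample Cartier divisor. Fix $s\ge1$ and polynomials $f_j\in S_{\alpha_j}$, $j=1,\dots,s$, with all $\alpha_j$ ample. Let $V\subset U$ be their common zero set, and let $\iota:X=V/\bD\hookrightarrow\bP$ be the inclusion.

\hd{Definition 1.1.}
$X$ is a {\it quasi-smooth intersection} if $df_1,\dots,df_s$ are linearly independent at every point of $V$.

\medskip
We assume this throughout and put $r=d-s$. We allow $r<0$, in which case $X$ is empty.

Let $W$ be $U$ or $V$, and let $Y=W/\bD$. For a maximal cone $\sigma$, the projection $\bD\to(\C^*)^{n-d}$ to the coordinates with $e_i\notin\sigma$ is surjective with finite kernel $G$ [BC, \S1]. So $W\cap U_\sigma=(\bD\times W')/G$, where $W'\subset W$ is the slice on which these coordinates equal $1$. Thus $W'$ is smooth, the charts $W'/G$ make $Y$ a projective V-manifold, and $\bD$ acts with finite stabilizers. Contraction with the vector fields of $\mathfrak d=\operatorname{Lie}\bD$ therefore gives an exact sequence of equivariant vector bundles
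\begin{equation}
0\to\cH_W\to\Omega^1_W\to\cO_W\otimes\mathfrak d^*\to0. \tag{1}
\end{equation}
Restriction to the slice identifies $\bD$-invariant sections of $\Lambda^k\cH_W$ with $G$-invariant $k$-forms on $W'$. Hence $(\Lambda^k\cH_W)^{\bD}=\Omega^k_Y$, the sheaf of $k$-forms of the V-manifold $Y$.

We use four standard facts. For (a) and (b) see [Ba], [St, \S1] and [Fe, Theorem 2.2]; for (c) and (d) see [CLS, \S\S9.2--9.3]. Singular cohomology has complex coefficients.

\begin{itemize}
\item[(a)] There is a Hodge decomposition with $H^{k,q}(Y)=H^q(Y,\Omega^k_Y)$, compatible with $\iota^*$. Poincar\'e duality identifies $H^{k,q}(Y)^*$ with $H^{m-k,m-q}(Y)$, where $m=\dim Y$.
\item[(b)] (Hodge--Riemann.) Let $\omega\in H^2(X)$ be an ample class and let $2k\le r$. If $a\in H^{k,k}(X)$ is nonzero and $\omega^{r-2k+1}a=0$, then $\int_Xa\,\bar a\,\omega^{r-2k}\ne0$.
\item[(c)] $H^{k,q}(\bP)=0$ for $k\ne q$.
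\item[(d)] (Serre duality.) For every $\gamma\in A_{d-1}(\bP)$, multiplication gives a perfect pairing
\[
H^q(\cO_{\bP}(-\gamma))\times H^{d-q}(\cO_{\bP}(\gamma-\kappa))\to H^d(\cO_{\bP}(-\kappa))\cong\C.
\]
In particular $H^d(\cO_{\bP}(-\gamma))^*=S_{\gamma-\kappa}$, and the transpose of multiplication by a polynomial is multiplication by the same polynomial.
\end{itemize}

\hd{Lemma 1.2.} [Mu]
{\it If $\alpha$ is ample and $I\subset\{1,\dots,n\}$, then $H^q(\cO_{\bP}(-\alpha-D_I))=0$ for $q\ne d$.}

\begin{proof}
Let $J$ be the complement of $I$. By (d) we must show that $H^q(\cO_{\bP}(\alpha-D_J))=0$ for $q>0$. The \v Cech complex of $\cO_{\bP}(\gamma)$ for the affine cover $\{U_\sigma/\bD\}$ is a direct sum of subcomplexes, one for each Laurent monomial $x^a$ of degree $\gamma$. The subcomplex of $x^a$ depends only on the set $\{i:a_i<0\}$.

For $\ell\ge1$ put $a_i'=\ell a_i$ if $i\notin J$, and $a_i'=\ell(a_i+1)-1$ if $i\in J$. The map $a\mapsto a'$ is injective, preserves that set, and takes degree $\alpha-D_J$ to degree $\ell\alpha-D_J$. So $H^q(\cO_{\bP}(\alpha-D_J))$ embeds in $H^q(\cO_{\bP}(\ell\alpha-D_J))$. For $\ell$ large and divisible, the latter is zero by Serre vanishing.
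\end{proof}

\hd{2. A Koszul resolution.}
Grade $R=S[y_1,\dots,y_s]$ by $A_{d-1}(\bP)\oplus\mathbf Z$, with $\deg x_i=(D_i,0)$ and $\deg y_j=(-\alpha_j,1)$. Put
\[
F=\sum_jy_jf_j,\qquad \beta=\deg F,\qquad \beta_0=\deg(x_1\cdots x_ny_1\cdots y_s).
\]

\hd{Definition 2.1.}
The {\it Jacobian ring} of $F$ is
\[
R(F)=R/\langle f_1,\dots,f_s,\ \partial F/\partial x_1,\dots,\partial F/\partial x_n\rangle .
\]

Write $\rho_k=(k+s)\beta-\beta_0=(\sum\alpha_j-\kappa,\,k)$. For $c\in\mathbf Z_{\ge0}^s$ put $|c|=\sum c_j$ and $\gamma_c=\sum(c_j+1)\alpha_j$. Then
\begin{equation}
R_{\rho_k}=\bigoplus_{|c|=k}S_{\gamma_c-\kappa}\,y^c. \tag{2}
\end{equation}

Let $\cA$ be the supercommutative algebra obtained from $\Omega_U^\bullet$ by adjoining odd variables $\xi_1,\dots,\xi_s$ and even variables $\eta_1,\dots,\eta_s$. Let $\delta$ be its odd $\cO_U$-linear derivation defined by
\[
\delta(dx_i)=0,\qquad\delta\xi_j=f_j,\qquad\delta\eta_j=df_j.
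\]
Then $\delta^2=0$, and $\delta$ is $\bD$-equivariant if $\deg dx_i=D_i$ and $\deg\xi_j=\deg\eta_j=\alpha_j$. Let $\cA^k_m\subset\cA$ be the free $\cO_U$-module with basis
\[
dx_I\,\xi_J\,\eta^{[c]},\qquad |I|+|c|=k,\quad |J|+|c|=m,
\]
where $dx_I$ and $\xi_J$ are exterior monomials and $\eta^{[c]}=\prod\eta_j^{c_j}/c_j!$. We have $\delta\cA^k_m\subset\cA^k_{m-1}$ and $\cA^k_0=\Omega^k_U$, and $\cA^k_m=0$ for $m>k+s$.

\hd{Lemma 2.2.}
{\it For every $k\ge0$ the following sequence is exact:}
\[
0\to\cA^k_{k+s}\xrightarrow{\delta}\cdots\xrightarrow{\delta}\cA^k_1\xrightarrow{\delta}\Omega_U^k\to\Omega_V^k\to0.
\]

\begin{proof}
We check this on the stalk at $x\in U$, for all $k$ at once. If $f_j(x)\ne0$ for some $j$, then every cycle $z$ equals $\delta(\xi_jz/f_j)$.

If $x\in V$, complete $df_1,\dots,df_s$ to a basis of $\Omega^1_{U,x}$ by forms $\theta_1,\dots,\theta_{n-s}$. As a complex,
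\[
\cA_x=\bigl(\cO_{U,x}\otimes\Lambda[\xi]\bigr)\otimes_{\C}\bigl(\C[\eta]\otimes\Lambda[df]\bigr)\otimes_{\C}\Lambda[\theta].
\]
The first factor is the Koszul complex of the regular sequence $f_1,\dots,f_s$, so its homology is $\cO_{V,x}$. The second is the polynomial de Rham complex of $\C^s$, with $df_j$ in the role of $d\eta_j$, so its homology is $\C$. The third has zero differential. Hence the homology of $\cA_x$ is $\cO_{V,x}\otimes\Lambda[\theta]=\Omega^\bullet_{V,x}$, in degree $m=0$.
\end{proof}

\hd{Proposition 2.3.}
{\it For $k\ge0$ let $\cJ^k=\ker(\Omega^k_U\to\Omega^k_V)^{\bD}$. Then $H^q(\cJ^k)=0$ for $q\le r-k$, and there is a canonical isomorphism $H^{r-k+1}(\cJ^k)^*\cong R(F)_{\rho_k}$.}

\begin{proof}
Put $N=k+s$ and $\cC_m=(\cA^k_m)^{\bD}$. Lemma 2.2 gives a resolution
\[
0\to\cC_N\to\cdots\to\cC_1\to\cJ^k\to0.
\]
For $m\ge1$, the sheaf $\cC_m$ is a direct sum of sheaves $\cO_{\bP}(-\alpha-D_I)$, where $\alpha$ is a nonempty sum of classes $\alpha_j$. By Lemma 1.2 it has cohomology only in degree $d$. The hypercohomology spectral sequence thus has one row, and for every integer $m$ the group $H^{d+1-m}(\cJ^k)$ is the homology in position $m$ of
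\[
0\to H^d(\cC_N)\to\cdots\to H^d(\cC_1)\to0.
\]
Since $d+1-N=r-k+1$, this proves the vanishing and gives
\begin{equation}
H^{r-k+1}(\cJ^k)^*=\operatorname{coker}\bigl(\delta^*:H^d(\cC_{N-1})^*\to H^d(\cC_N)^*\bigr). \tag{3}
\end{equation}
Formula (3) also holds for $N=1$, since then $H^d(\cC_0)=H^d(\cO_{\bP})=0$.

It remains to write down $\delta^*$. Let $\Xi=\xi_1\cdots\xi_s$, and let $\Xi_j$ be this product with $\xi_j$ omitted. The module $\cA^k_N$ has basis $\Xi\,\eta^{[c]}$ with $|c|=k$, and $\deg\Xi\,\eta^{[c]}=\gamma_c$. So $H^d(\cC_N)^*=R_{\rho_k}$ by (d) and (2). The module $\cA^k_{N-1}$ has basis consisting of the $\Xi_j\,\eta^{[c]}$ with $|c|=k$ and the $dx_i\,\Xi\,\eta^{[b]}$ with $|b|=k-1$. If $\epsilon_j$ denotes the $j$-th unit vector, then
\[
\delta(\Xi\,\eta^{[c]})=\sum_j(-1)^{j-1}f_j\,\Xi_j\,\eta^{[c]}
+\sum_i\sum_{j:\,c_j>0}\frac{\partial f_j}{\partial x_i}\,dx_i\,\Xi\,\eta^{[c-\epsilon_j]}.
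\]
By (d), on the two corresponding kinds of summands of $H^d(\cC_{N-1})^*$ the map $\delta^*$ is
\begin{align*}
S_{\gamma_c-\alpha_j-\kappa}\ni h&\longmapsto(-1)^{j-1}h\,y^cf_j,\\
S_{\gamma_b+D_i-\kappa}\ni h&\longmapsto\sum_jh\,y^{b+\epsilon_j}\frac{\partial f_j}{\partial x_i}=h\,y^b\frac{\partial F}{\partial x_i}.
\end{align*}
These elements span exactly the part of degree $\rho_k$ of the ideal in Definition 2.1. So the cokernel (3) is $R(F)_{\rho_k}$.
\end{proof}

\hd{3. Variable cohomology.}
We first show that passing from the cone to $X$ does not change the groups just computed.

\hd{Proposition 3.1.}
{\it The map $\iota^*:H^l(\bP)\to H^l(X)$ is bijective for $l<r$ and injective for $l=r$. For every $k\ge0$ there is a canonical exact sequence}
\begin{multline}
H^{k,r-k}(\bP)\xrightarrow{\iota^*}H^{k,r-k}(X)\to\bigl(R(F)_{\rho_k}\bigr)^*\\
\to H^{k,r-k+1}(\bP)\xrightarrow{\iota^*}H^{k,r-k+1}(X). \tag{4}
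\end{multline}

\begin{proof}
The sequence (1) gives $\Omega^k_W$ a filtration with graded pieces $\Lambda^t\cH_W\otimes\Lambda^{k-t}\mathfrak d^*$, $0\le t\le k$, whose smallest term is $\Lambda^k\cH_W$. Restriction from $U$ to $V$ respects these filtrations. It is surjective on each graded piece, because $\cH_U\to\cH_V$ is surjective by (1). Take kernels and invariants, noting that $\bD$ acts trivially on $\mathfrak d$. We obtain exact sequences
\begin{equation}
0\to\cI^k\to\Omega^k_{\bP}\to\Omega^k_X\to0 \tag{5}
\end{equation}
and inclusions $\cI^k\subset\cJ^k$, where $\cJ^k/\cI^k$ has a filtration with graded pieces $\cI^t\otimes\Lambda^{k-t}\mathfrak d^*$, $0\le t<k$.

We claim that Proposition 2.3 holds with $\cI^k$ in place of $\cJ^k$. By induction on $k$, we may assume that $H^q(\cI^t)=0$ for $t<k$ and $q\le r-t$. Then $H^q(\cJ^k/\cI^k)=0$ for $q\le r-k+1$. So $H^q(\cI^k)\to H^q(\cJ^k)$ is bijective for $q\le r-k+1$, which proves the claim. Both assertions now follow from (a) and the long exact sequence of (5).
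\end{proof}

Let $\iota_!:H^l(X)\to H^{l+2s}(\bP)$ be the Gysin map, that is, the Poincar\'e transpose of $\iota^*$. The composite $\iota_!\iota^*$ is the cup product with the class $[X]\in H^{2s}(\bP)$. The next lemma is a case of the mixed hard Lefschetz theorem (cf.\ [Ti]). We deduce it from (b).

\hd{Lemma 3.2.}
{\it The map $\cup[X]:H^l(\bP)\to H^{l+2s}(\bP)$ is injective for $l\le r$.}

\begin{proof}
By (c) we may assume $l=2k$. Suppose $u\in H^l(\bP)$ and $u\cup[X]=0$. Then $a=\iota^*u$ has type $(k,k)$ and is orthogonal to the subring $B=\iota^*H^*(\bP)$ under the Poincar\'e pairing of $X$. Choose an ample class $\omega\in B$. By Proposition 3.1, $\omega^{r-l+1}H^{l-2}(X)\subset B$, so $\omega^{r-l+1}a=0$ by Poincar\'e duality. Also $\bar a\,\omega^{r-l}\in B$, so $\int_Xa\,\bar a\,\omega^{r-l}=0$. Hence $a=0$ by (b), and $u=0$ by Proposition 3.1.
\end{proof}

\hd{Definition 3.3.}
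The {\it variable cohomology} of $X$ is the Hodge structure $H^r_{var}(X)=H^r(X)/\iota^*H^r(\bP)$.

\hd{Theorem 3.4.} [M, Theorem 3.6]
{\it Let $X$ be a quasi-smooth intersection of ample hypersurfaces $f_1=\dots=f_s=0$ in a complete simplicial toric variety $\bP$ of dimension $d$, and let $F$, $\beta$, $\beta_0$ be as in Section 2. Let $p$ be an integer. If $p\ne\frac{d+s-1}2$, there is a canonical isomorphism
\[
R(F)_{(d+s-p)\beta-\beta_0}\cong H_{var}^{p-s,d-p}(X).
\]
If $p=\frac{d+s-1}2$, there is a canonical exact sequence}
\begin{multline*}
0\to H^{d-s-1}(\bP)\xrightarrow{\cup[X]}H^{d+s-1}(\bP)\to R(F)_{\frac{d+s+1}2\beta-\beta_0}\\
\to H_{var}^{\frac{d-s-1}2,\frac{d-s+1}2}(X)\to0.
\end{multline*}

\begin{proof}
For $p>d$ all the spaces in the statement are zero. Otherwise take $k=d-p$ and dualize (4). By (a) we get an exact sequence
\begin{multline*}
H^{p-s,d-p-1}(X)\xrightarrow{\iota_!}H^{p,d+s-1-p}(\bP)\to R(F)_{(d+s-p)\beta-\beta_0}\\
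\to H^{p-s,d-p}(X)\xrightarrow{\iota_!}H^{p,d+s-p}(\bP).
\end{multline*}
The first term has total degree $r-1$, so $\iota^*$ identifies it with $H^{p-s,d-p-1}(\bP)$. The first arrow then becomes $\cup[X]$, which is injective by Lemma 3.2.

The map $\iota_!\iota^*:H^{d-s}(\bP)\to H^{d+s}(\bP)$ is also injective by Lemma 3.2, and it is bijective because the two spaces are Poincar\'e dual. Hence $H^r(X)=\iota^*H^r(\bP)\oplus\ker\iota_!$, and the projection $\ker\iota_!\to H^r_{var}(X)$ is an isomorphism of Hodge structures. We arrive at the exact sequence
\begin{multline*}
0\to H^{p-s,d-p-1}(\bP)\xrightarrow{\cup[X]}H^{p,d+s-1-p}(\bP)\to R(F)_{(d+s-p)\beta-\beta_0}\\
\to H_{var}^{p-s,d-p}(X)\to0.
\end{multline*}
By (c), the first two terms vanish if $2p\ne d+s-1$. If $2p=d+s-1$, they are $H^{d-s-1}(\bP)$ and $H^{d+s-1}(\bP)$.
\end{proof}

\hd{Remark 3.5.}
The maps in Theorem 3.4 are determined by $f_1,\dots,f_s$ and the trace isomorphism of $\bP$ in (d). We have not compared them with the residue maps used in [M]. In [M] the degrees $\alpha_j$ are assumed to be Cartier; the proof above does not need this.

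\end{document}
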